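# Order-Optimal Caching and Coded Multicasting for Arbitrary Linear Libraries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server broadcasts to $n$ users with caches. Each user requests one of $m$ files, and the files are arbitrary linear functions of a common database. They may therefore differ in size, overlap, and be linearly dependent in any pattern. We give one scheme, random caching of a chain of subspaces followed by coded multicasting, and compare it with all codes, including nonlinear ones. With equal caches, every code is matched by this scheme within a factor of 12, at the same cache size and for all demand types at once. This determines the optimal expected rate within a factor of 12 for every library and every popularity distribution. When users have their own popularity distributions and cache sizes, the scheme with $(1+\epsilon)$ times the memory is within a factor $O(\epsilon^{-3})$ of optimal. No constant depends on the library, the field, the demands or the number of users.

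## I. Introduction

Caches at the network edge let one coded transmission serve many users who want different content. The theory of this gain mostly assumes independent files of equal size. Real libraries contain versions, quality layers and shared segments. Their users request bundles of items or functions of the data, and have different tastes. It is natural to ask whether random caching and coded multicasting remain close to optimal for such libraries, and what should then be cached.

In [1], [2], Maddah-Ali and Niesen introduced coded caching and proved its order optimality for worst-case demands. In [3], Ji *et al.* proved order optimality for Zipf demands, using Random LFU, which caches random packets of the $\widetilde m$ most popular files. Arbitrary popularity was treated up to logarithmic factors in [4], and up to a constant factor and an additive constant in [5]. For uniform demands, Yu *et al.* [6] reduced the gap to about 2.

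Other departures from the basic model have been studied one at a time. Zhang *et al.* [7] obtained a gap of $O(\log n)$ for unequal file sizes. Unequal caches are treated in [8]. A special family of user profiles is treated in [9], under uncoded placement.

For dependent files, Lim *et al.* [10] gave general inner and outer bounds. Hassanzadeh *et al.* [11] bounded the gap of a Gray–Wyner scheme for two files, and for three files and two users. Wan *et al.* obtained a factor of 2 for a symmetric model of shared blocks, under uncoded placement [12], and studied requests for scalar linear combinations of files [13]. None of these works gives a constant gap for a general pattern of linear dependence.

In this paper a file is any subspace of linear forms. We replace the set of popular files in Random LFU by a chain of subspaces, whose layers are cached with decreasing probabilities. We show that this scheme is order optimal for every such library, first for equal caches (Theorem 1) and then for fully heterogeneous independent users (Theorem 2). The converse turns an arbitrary code into a chain. Its main step, Lemma 3, shows that the benefit of extra side information along the whole chain is captured by one subspace of comparable size.

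Several ingredients are known. The multicast messages are those of [2]. Lemma 1 is the entropic acyclic bound used in [6], [14], which goes back to index coding [15]. The maximizers in Lemma 2 follow the idea of the Harder–Narasimhan filtration [16] and of the principal partition of a polymatroid [17].

## II. Network Model and Problem Formulation

The server holds $F$ independent uniform vectors in $\mathbb F^k$, where $\mathbb F$ is a finite field. We call their indices *positions*. A *subspace* always means a subspace of the linear forms on $\mathbb F^k$. A subspace $A$ also denotes the random variable that lists the values of its forms at all positions. Entropies, cache sizes and rates are measured in units of $F$ field symbols, so that

$$H(A)=\dim A,\qquad H(A|B)=\dim(A+B)-\dim B .$$

The library is an arbitrary list of subspaces $W_1,\dots,W_m$. This includes independent files of any sizes, files with shared blocks, bundles of files, and vector linear queries.

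A *code* gives user $u$ a cache $Z_u$ of size at most $M_u$, which is any function of the database. For each demand vector $\mathbf d=(d_1,\dots,d_n)$, the server sends a prefix-free message $X_{\mathbf d}$ of expected length $R(\mathbf d)$. User $u$ must recover $W_{d_u}$ from $\mathbf d$, $X_{\mathbf d}$ and $Z_u$. No linearity is assumed. Allowing a vanishing error probability changes nothing, since the server can flag an error and then send the database, at cost $o(1)$.

For a given distribution of $\mathbf d$, let $R^*(\mathbf M)$ be the infimum of $\mathbb E R(\mathbf d)$ over all $F$ and all codes with cache sizes $\mathbf M=(M_1,\dots,M_n)$.

## III. Achievable Scheme

### A. Caching Placement Scheme

A *layered placement* has the following parameters.

- A chain $0=V_0\subseteq V_1\subseteq\dots\subseteq V_L$. *Layer* $i$ is a fixed basis of $V_i$ modulo $V_{i-1}$.
- Private subspaces $E_1,\dots,E_n$, which may be random.
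- Probabilities $1\ge p_{u,1}\ge\dots\ge p_{u,L}\ge0$ for each user $u$.
- Amounts $0\le y_i\le H(V_i|V_{i-1})$. An amount $y_i$ of layer $i$ is broadcast in every delivery and need not be stored.

**Algorithm 1 (Layered random caching).** At each position:

1. Draw $(E_1,\dots,E_n)$.
2. Each user $u$ independently draws a level $\ell_u\in\{0,\dots,L\}$ with $\mathbb P(\ell_u\ge i)=p_{u,i}$.
3. User $u$ stores $E_u$ and layers $1,\dots,\ell_u$.

A user stores a layer in the cheaper of two ways: it omits either what follows from $E_u$ and the earlier layers, or the broadcast part. Its memory is therefore

$$\mathbb E\dim E_u+\sum_{i=1}^L p_{u,i}\min\big\{\mathbb E H(V_i|V_{i-1}+E_u),\ H(V_i|V_{i-1})-y_i\big\}.\tag{1}$$

Formally, we split the positions among the outcomes of steps 1 and 2 in proportion to their probabilities. Rounding affects $o(F)$ symbols, which are broadcast.

### B. Coded Multicast Delivery

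Given $\mathbf d$, the server chooses a subspace $P$ and numbers $s_{u,i},x_u\ge0$, with $s_{u,i}=0$ if $p_{u,i}=0$, such that

$$r_{u,j}:=\mathbb E H(W_{d_u}|E_u+V_j+P)\le x_u+\sum_{i>j}s_{u,i},\qquad 0\le j\le L.\tag{2}$$

It first broadcasts $P$ and the amounts $y_i$. After this, user $u$ knows $E_u+P$ everywhere, and knows $V_i$ wherever $\ell_u\ge i$.

Put $N=E_u+P$ and $W=W_{d_u}$. The modular law gives

$$(W+N)\cap(V_j+N)=\big((W+N)\cap V_j\big)+N .$$

This space has dimension $H(W|N)-H(W|V_j+N)$ over $N$. So we can choose a basis of $W+N$ modulo $N$ consisting of $H(W|V_{j-1}+N)-H(W|V_j+N)$ forms in $V_j$ for each $j\le L$, called type $j$, and $H(W|V_L+N)$ further forms, called type $L+1$.

Pool the positions that have the same vector of levels. In each pool, user $u$ needs $r_{u,j-1}$ symbols per position of types $j$ and above. By (2), we can assign each symbol of type $j$ to a *class* $i\ge j$, so that class $i\le L$ receives at most $s_{u,i}$ symbols per position and class $L+1$ at most $x_u$. To do so, assign the highest types first. Class $L+1$ is sent uncoded.

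Fix $i\le L$. Let $Q_{u,G}$ be the class-$i$ symbols of user $u$ at positions where the set of users with level at least $i$ is exactly $G$. Every user in $G$ knows $Q_{u,G}$. For each nonempty $G$, the server sends

$$\sum_{u\in G}Q_{u,G\setminus\{u\}},$$

padded with zeros. Each user in $G$ cancels the other terms and recovers its own. Thus every user obtains its file.

### C. Achievable Expected Rate

Let $\pi(G)=\prod_{u\in G}p_{u,i}\prod_{u\notin G}(1-p_{u,i})$. The term $Q_{u,G\setminus\{u\}}$ has length at most $s_{u,i}(1/p_{u,i}-1)\pi(G)$, read as zero if $s_{u,i}=0$. Since $\sum_G\pi(G)=1$, the following rate is achievable as $F\to\infty$:

$$R^{\rm lay}(\mathbf d)=\min_{P,s,x}\Big\{\sum_i y_i+\dim P+\sum_u x_u+\sum_i\max_u\Big(\frac1{p_{u,i}}-1\Big)s_{u,i}\Big\},\tag{3}$$

where the minimum is subject to (2).

Let $\mathcal R$ be the closed convex hull of all vectors $(R,\mathbf M)$ that dominate the expected rate (3) and the memories (1) of some layered placement. Define

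$$R^{\rm lay}(\mathbf M)=\min\{R:(R,\mathbf M)\in\mathcal R\}.$$

Time sharing achieves this value, because a vanishing excess of memory can be broadcast instead of stored. Hence $R^*(\mathbf M)\le R^{\rm lay}(\mathbf M)$.

Random LFU is a special case. For independent unit files with popularities $q_f$, take $L=1$, $V_1=W_1+\dots+W_{\widetilde m}$ and $p_{u,1}=M/\widetilde m$. The expected rate is then at most $\widetilde m/M-1+n\sum_{f>\widetilde m}q_f$.

## IV. Order Optimality

**Definition 1.** A scheme is *order optimal* if its rate is at most a constant times the optimum, where the constant does not depend on the library, the field, the demand distribution, the cache sizes or $n$.

For a code, let $\bar R(\mathbf d)$ be the average of its rate over the $n!$ rearrangements of $\mathbf d$ among the users.

**Theorem 1.** Let all caches have size $M$. For every code there is a layered placement, with memory at most $M$ at every user, such that

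$$R^{\rm lay}(\mathbf d)\le12\,\bar R(\mathbf d)\qquad\text{for every }\mathbf d .$$

Consequently, for i.i.d. demands with any popularity distribution, and more generally for any exchangeable demands,

$$R^*(\mathbf M)\le R^{\rm lay}(\mathbf M)\le12\,R^*(\mathbf M).$$

The scheme is also within a factor of 12 of the optimal worst-case rate.

Next we drop all symmetry among the users.

**Theorem 2.** Let the demands be independent, with an arbitrary distribution $q_u$ for user $u$, and let $\mathbf M$ be arbitrary. For all $0<\beta<\alpha<1$ and $0<\kappa\le1$,

$$R^{\rm lay}(c_M\mathbf M)\le c_R\,R^*(\mathbf M),\qquad c_M=\frac1{\alpha-\beta}+\frac{4\kappa}{1-\alpha},\quad c_R=\frac1{1-\alpha}+\frac4{\kappa\beta}.$$

In particular, $R^{\rm lay}(15\,\mathbf M)\le12.5\,R^*(\mathbf M)$, and for $0<\epsilon\le1$,

$$R^*\big((1+\epsilon)\mathbf M\big)\le R^{\rm lay}\big((1+\epsilon)\mathbf M\big)\le\frac{1544}{\epsilon^3}\,R^*(\mathbf M).$$

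Both proofs reveal the caches of the given code in a random order. The subspace $V_i$ is what the caches revealed up to stage $i$ mostly determine. The acyclic bound limits what the users still lack at each stage, and a telescoping sum bounds the memory needed for the chain. Appendix A contains the lemmas, and Appendices B and C prove the theorems.

## V. Discussions

The right object to cache need not consist of files or of shared blocks. Suppose each file is one private form together with a $b$-dimensional subspace of a common space $G$, where $\dim G=2M$. These subspaces may intersect pairwise in zero, so that no two files share anything. Still, $V_1=G$ and $p_{u,1}=1/2$ give rate at most $b+n$, compared with $n(b+1)$ for separate transmissions.

Theorem 1 also limits the value of nonlinear coding. When side information is fixed in advance, nonlinear index codes can beat scalar linear ones by a polynomial factor [18]. When equal caches can be designed and demands are exchangeable, no code beats a simple vector linear scheme by more than a factor of 12.

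These results do not determine the exact optimal rate. For independent equal files with uniform demands, the gap of [6] is smaller than ours, and we do not close it. Theorem 2 needs a small amount of extra memory. As in [3], the number of packets grows without bound. Finally, the delivery scheme and the converse both intersect subspaces, so they do not apply as they stand to nonlinear dependence among files.

## Appendix A: Lemmas

**Lemma 1.** For every code, every $\mathbf d$ and every ordering $u_1,\dots,u_n$ of the users,

$$\sum_{i=1}^nH\big(W_{d_{u_i}}\,\big|\,Z_{u_1},\dots,Z_{u_i},W_{d_{u_1}},\dots,W_{d_{u_{i-1}}}\big)\le R(\mathbf d).$$

*Proof.* Let $J_i$ be the conditioning in term $i$. The file $W=W_{d_{u_i}}$ is a function of $(X_{\mathbf d},J_i)$, so

$$H(X_{\mathbf d}|J_i)=H(W|J_i)+H(X_{\mathbf d}|J_i,W).$$

For $i<n$, the last term is at least $H(X_{\mathbf d}|J_{i+1})$. Sum over $i$ and use $H(X_{\mathbf d})\le R(\mathbf d)$. $\square$

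Let $Y$ be any random variable, $D$ a subspace and $0<\theta<1$. A *$\theta$-core of $Y$ over $D$* is a subspace $V\supseteq D$ that maximizes

$$\theta\dim V-H(V|Y).$$

One exists because there are finitely many subspaces. Comparing $V$ with $D$ and with $V+W$ gives

$$H(V|D,Y)\le\theta H(V|D),\quad\text{that is,}\quad(1-\theta)H(V|D)\le I(V;Y|D),\tag{4}$$

$$\theta H(W|V)\le H(W|V,Y)\quad\text{for every subspace }W.\tag{5}$$

**Lemma 2.** Let $V$ be an $\alpha$-core of $Y$ over $0$. For $0<\theta<\alpha$, let $U_\theta$ be a $\theta$-core of $Y$ over $0$, say the first in a fixed list of all subspaces. Then $U_\theta\subseteq V$, and for every subspace $W$,

$$\int_0^\alpha H(V|U_\theta)\,d\theta=H(V|Y),\qquad\int_0^\alpha H(W|U_\theta)\,d\theta\le H(W|Y).$$

*Proof.* Let $\Delta=H(U_\theta|V)=\dim U_\theta-\dim(U_\theta\cap V)$. Apply (5) to $V$, and compare $U_\theta$ with $U_\theta\cap V$. This gives

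$$\alpha\Delta\le H(U_\theta|V,Y)\le H(U_\theta|U_\theta\cap V,Y)\le\theta\Delta .$$

Hence $\Delta=0$ and $U_\theta\subseteq V$.

Define $\Phi_W(\theta)=\max_{A\supseteq W}[\theta\dim A-H(A|Y)]$. This function is convex and piecewise linear, and $\Phi_W(0)=-H(W|Y)$. Where it is differentiable, every maximizer has dimension $\Phi_W'(\theta)$. Taking $W=0$,

$$\int_0^\alpha\dim U_\theta\,d\theta=\Phi_0(\alpha)=\alpha\dim V-H(V|Y),$$

which is the first identity.

For fixed $\theta$, the objective $o(A)=\theta\dim A-H(A|Y)$ is supermodular, since dimension is modular and conditional entropy is submodular. If $A$ attains $\Phi_W(\theta)$, then

$$o(A+U_\theta)\ge o(A)+o(U_\theta)-o(A\cap U_\theta)\ge o(A).$$

So $A+U_\theta$ also attains it, and $\Phi_W'(\theta)\ge\dim(W+U_\theta)$ almost everywhere. Therefore

$$\int_0^\alpha\dim(W+U_\theta)\,d\theta\le\Phi_W(\alpha)+H(W|Y)\le\Phi_0(\alpha)+H(W|Y).$$

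Subtracting $\int_0^\alpha\dim U_\theta\,d\theta=\Phi_0(\alpha)$ completes the proof. $\square$

The next lemma replaces arbitrary side information $K_i$ by a single subspace that works at every stage.

**Lemma 3.** Let $Y_1,\dots,Y_L$ be random variables, each a function of the next. Let $V_0=0$, and let $V_i$ be an $\alpha$-core of $Y_i$ over $V_{i-1}$. Let $K_1,\dots,K_L$ be any random variables, with $K_0$ constant, and let $0<\beta<\alpha$. Then there is a subspace $E$ such that

$$(\alpha-\beta)\dim E\le\sum_{i=1}^LH(K_i|K_{i-1},Y_i),$$

$$\beta H(W|V_i+E)\le H(W|Y_i,K_i)\quad\text{for all }W\text{ and }1\le i\le L .$$

*Proof.* Put $C_0=0$ and $D_i=V_i+C_{i-1}$. Let $C_i$ be a $\beta$-core of $(Y_i,K_i)$ over $D_i$, and put $\nu_i=H(C_i|D_i)$. Choose a complement of $D_i$ in $C_i$ for each $i$, and let $E$ be the sum of these complements. Then $\dim E\le\sum_i\nu_i$, and $C_i\subseteq V_i+E$ by induction. The second claim now follows from (5) applied to $C_i$.

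To bound $\sum_i\nu_i$, put $\Psi_0=0$ and

$$\Psi_i=H(C_i,K_i|V_i,Y_i)-\alpha H(C_i|V_i).$$

By (5) applied to $V_i$, we have $\Psi_i\ge0$. By the chain rule and (4) applied to $C_i$,

$$H(C_i,K_i|V_i,Y_i)\le H(C_{i-1},K_{i-1}|V_i,Y_i)+H(K_i|K_{i-1},Y_i)+\beta\nu_i .$$

Also $H(C_i|V_i)=H(C_{i-1}|V_i)+\nu_i$. Hence

$$\Psi_i\le\big[H(C_{i-1},K_{i-1}|V_i,Y_i)-\alpha H(C_{i-1}|V_i)\big]+H(K_i|K_{i-1},Y_i)-(\alpha-\beta)\nu_i .\tag{6}$$

We claim that the bracket is at most $\Psi_{i-1}$. For $i=1$ both are zero. For $i\ge2$, let $Q=C_{i-1}\cap V_i$, which contains $V_{i-1}$. Counting dimensions gives

$$H(C_{i-1}|V_{i-1})=H(Q|V_{i-1})+H(C_{i-1}|V_i).$$

By the chain rule and (5) applied to $V_{i-1}$,

$$\begin{aligned}H(C_{i-1},K_{i-1}|V_{i-1},Y_{i-1})&=H(Q|V_{i-1},Y_{i-1})+H(C_{i-1},K_{i-1}|Q,Y_{i-1})\\&\ge\alpha H(Q|V_{i-1})+H(C_{i-1},K_{i-1}|V_i,Y_i).\end{aligned}$$

Subtracting $\alpha$ times the dimension identity proves the claim. Summing (6) over $i$ and using $\Psi_L\ge0$ proves the lemma. $\square$

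## Appendix B: Proof of Theorem 1

Take $\alpha=3/5$, $\beta=2/5$ and $L=n$. Let $\sigma$ be a uniform permutation of the users, independent of the database, and put

$$Y_i=(\sigma,Z_{\sigma(1)},\dots,Z_{\sigma(i)}).$$

**Placement.** Let $V_i$ be an $\alpha$-core of $Y_i$ over $V_{i-1}$. Apply Lemma 2 to $Y_1$ and $V_1$. With $\Theta$ uniform on $(0,\alpha)$, set

$$E_u=U_\Theta,\qquad p_{u,i}=\frac{1-\alpha}{i},\qquad y_i=0 .$$

None of these depends on the demands.

**Memory.** By Lemma 2, $U_\Theta\subseteq V_1$ and $\mathbb EH(V_1|U_\Theta)=H(V_1|Y_1)/\alpha$. So the private subspace and the first layer together cost at most

$$\dim V_1-\alpha\,\mathbb EH(V_1|U_\Theta)=I(V_1;Y_1).$$

By (4), layer $i\ge2$ costs at most $I(V_i;Y_i|V_{i-1})/i$.

Let $\varphi_j(i)=H(Z_{\sigma(1)},\dots,Z_{\sigma(i)}|V_j,\sigma)$. By symmetry and submodularity, $\varphi_j$ is concave, and $\varphi_j(0)=0$. Thus $\varphi_j(i)/i$ is nonincreasing in $i$. The memory is at most

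$$\sum_{i=1}^n\frac{I(V_i;Y_i|V_{i-1})}{i}=\sum_{i=1}^n\frac{\varphi_{i-1}(i)-\varphi_i(i)}{i}\le\varphi_0(1)\le M,$$

where the sum telescopes because $\varphi_i(i+1)/(i+1)\le\varphi_i(i)/i$.

**Delivery.** Fix $\mathbf d$, and order its entries greedily as $e_1,\dots,e_n$. With $K_i=W_{e_1}+\dots+W_{e_{i-1}}$, the entry $e_i$ is a remaining entry that maximizes $H(W_{e_i}|Y_i,K_i)$. Call this maximum $\gamma_i$. Files chosen earlier lie in $K_i$, so

$$H(W_{d_u}|Y_i,K_i)\le\gamma_i\quad\text{for all }u,i.\tag{7}$$

Apply Lemma 1 to the demand vector in which user $\sigma(i)$ requests $e_i$, and average over $\sigma$. This gives

$$\sum_i\gamma_i\le\bar R(\mathbf d).$$

We have $K_1=0$, and $H(K_i|K_{i-1},Y_i)\le\gamma_{i-1}$ for $i\ge2$. By Lemma 3 and (7), there is a subspace $P$ with

$$\dim P\le5\sum_i\gamma_i,\qquad H(W_{d_u}|V_i+P)\le\tfrac52\gamma_i\quad\text{for all }u\text{ and }i\ge1 .$$

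Let $r_i=\max_ur_{u,i}$, with $r_{u,i}$ as in (2). This sequence is nonincreasing, and $r_i\le\frac52\gamma_i$ for $i\ge1$. Lemma 2 and (7) also give $r_1\le r_0\le\frac53\gamma_1$.

Choose $s_{u,i}=r_{i-1}-r_i$ and $x_u=r_n$, which satisfy (2). Summation by parts in (3) gives

$$\begin{aligned}R^{\rm lay}(\mathbf d)&\le\dim P+nr_n+\sum_{i=1}^n\Big(\frac{5i}2-1\Big)(r_{i-1}-r_i)\\&\le\dim P+\frac32r_0+\frac52\sum_{i=1}^{n-1}r_i\\&\le5\sum_i\gamma_i+\frac{20}3\gamma_1+\frac{25}4\sum_{i\ge2}\gamma_i\ \le\ 12\,\bar R(\mathbf d).\end{aligned}$$

For exchangeable demands, $\mathbb E\bar R(\mathbf d)=\mathbb ER(\mathbf d)$. Moreover, $\max_{\mathbf d}\bar R(\mathbf d)\le\max_{\mathbf d}R(\mathbf d)$. Taking the infimum over codes proves the remaining claims. $\square$

## Appendix C: Proof of Theorem 2

Fix a code with expected rate $R$. Give each user a price $\lambda_u>0$ per unit of memory. For now, assume that every $\lambda_u$ is an integer power of 2.

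**Step 1: A random order.** Let $t_i=2^{i-L}/\min_u\lambda_u$ for $1\le i\le L$, with $L$ so large that $\lambda_ut_1\le1$ for all $u$. Define $L_u$ by $\lambda_ut_{L_u}=1$. Give user $u$ an arrival stage $\tau_u\in\{1,\dots,L_u\}$ with

$$\mathbb P(\tau_u\le i)=\min\{1,\lambda_ut_i\}.$$

Then $\pi_{u,i}:=\mathbb P(\tau_u=i)\ge\lambda_ut_i/2$ for $i\le L_u$.

The pairs $(\tau_u,d_u)$ are independent across users and independent of the database. Within a pair, we may choose any coupling of the two given marginals. Let $\Lambda$ be the list of all pairs, and let $\Lambda_{-u}$ omit user $u$. Define

$$h_u(i,f)=H\big(W_f\,\big|\,Z_u,\Lambda_{-u},(Z_v,W_{d_v})_{v\ne u,\ \tau_v\le i}\big).$$

Consider the game in which user $u$ chooses its coupling and receives $\mathbb Eh_u(\tau_u,d_u)$. Each strategy set is a polytope, and the payoffs are affine in each user's strategy. Every finite game has an equilibrium in mixed strategies [19]. Applying this to the vertices of the polytopes gives couplings that are all best responses. Fix these couplings.

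A best response solves a transportation problem. Since $h_u\ge0$, its marginal constraints can be relaxed to inequalities without changing its value. Linear programming duality then gives $\eta_{u,i},\xi_{u,f}\ge0$ such that

$$h_u(i,f)\le\eta_{u,i}+\xi_{u,f}\quad\text{for all }i\le L_u\text{ and all }f,\tag{8}$$

and $\sum_i\pi_{u,i}\eta_{u,i}+\sum_fq_u(f)\xi_{u,f}=\mathbb Eh_u(\tau_u,d_u)$.

For each value of $\Lambda$, apply Lemma 1 with the users ordered by arrival stage. Conditioning also on the other users of the same stage only lowers each term. Averaging over $\Lambda$, we obtain

$$\sum_u\Big(\sum_{i\le L_u}\pi_{u,i}\eta_{u,i}+\sum_fq_u(f)\xi_{u,f}\Big)\le R.\tag{9}$$

**Step 2: The common chain.** Let $Z^{(i)}$ and $W^{(i)}$ be the caches and the requested files of the users with $\tau_u\le i$. Both are empty for $i=0$. Put $Y_i=(\Lambda,Z^{(i)},W^{(i)})$, and let $V_i$ be an $\alpha$-core of $Y_i$ over $V_{i-1}$. By (4),

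$$(1-\alpha)H(V_i|V_{i-1})\le z_i+w_i,$$

where

$$z_i=I(V_i;Z^{(i)}|V_{i-1},\Lambda),\qquad w_i=I(V_i;W^{(i)}|V_{i-1},Z^{(i)},\Lambda).$$

We claim that

$$\sum_i\frac{z_i}{t_i}\le\sum_u\lambda_uM_u,\qquad\sum_iw_i\le R.\tag{10}$$

For the first bound, let $\varphi_j(i)=H(Z^{(i)}|V_j,\Lambda)$, so that $z_i=\varphi_{i-1}(i)-\varphi_i(i)$. The set of users that have arrived by stage $i+1$ is distributed as a union of two dependent sets, each with the law of the set for stage $i$. To see this, treat the users independently. If $\lambda_ut_i\le1/2$, put $u$ in each set with probability $\lambda_ut_i$, but never in both. Otherwise $\lambda_ut_i\ge1$, and we put $u$ in both.

Subadditivity of entropy gives $\varphi_j(i+1)\le2\varphi_j(i)$. Since $t_{i+1}=2t_i$, the sum $\sum_iz_i/t_i$ telescopes to at most $\varphi_0(1)/t_1\le\sum_u\lambda_uM_u$.

For the second bound, let $G_i=H(W^{(i)}|V_i,Z^{(i)},\Lambda)$, with $G_0=0$. Then

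$$w_i=H(W^{(i)}|V_{i-1},Z^{(i)},\Lambda)-G_i\le G_{i-1}-G_i+H(W^{(i)}|W^{(i-1)},Z^{(i)},\Lambda).$$

By the chain rule and Lemma 1, the last terms sum to at most $R$. This proves (10).

Set $y_i=\min\{H(V_i|V_{i-1}),\,w_i/(1-\alpha)\}$. Then

$$\sum_iy_i\le\frac R{1-\alpha},\qquad H(V_i|V_{i-1})-y_i\le\frac{z_i}{1-\alpha}.\tag{11}$$

**Step 3: Private subspaces.** For each user $u$, apply Lemma 3 with $K_i=Z_u$ for all $i\ge1$. This gives a subspace $E_u$ with $\dim E_u\le M_u/(\alpha-\beta)$. By (8), for $1\le i\le L_u$,

$$\beta H(W_f|V_i+E_u)\le H(W_f|Y_i,Z_u)\le h_u(i,f)\le\eta_{u,i}+\xi_{u,f}.\tag{12}$$

**Step 4: Probabilities and delivery.** Take $P=0$, and set

$$s_{u,1}=k,\qquad s_{u,i+1}=\frac{\eta_{u,i}}\beta\quad(1\le i<L_u),\qquad x_u=\frac{\eta_{u,L_u}+\xi_{u,d_u}}\beta .$$

All other $s_{u,i}$ are zero. Condition (2) holds for $j=0$ because $r_{u,0}\le k$. It holds for $1\le j\le L_u$ by (12), and for $j>L_u$ by monotonicity.

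The numbers $s_{u,i}$ do not depend on the demands, so we may define

$$\rho_i=\frac{t_i}\kappa\sum_u\lambda_us_{u,i},\qquad p_{u,i}=\min\Big\{1,\ \max_{j\ge i}\frac{s_{u,j}}{\rho_j}\Big\},$$

with $0/0=0$. These probabilities are nonincreasing in $i$, and

$$\Big(\frac1{p_{u,i}}-1\Big)s_{u,i}\le\rho_i,\qquad\sum_u\lambda_up_{u,i}\le\sum_{j\ge i}\frac\kappa{t_j}\le\frac{2\kappa}{t_i}.\tag{13}$$

Let $N_u=\sum_ip_{u,i}\big(H(V_i|V_{i-1})-y_i\big)$. By (1), user $u$ needs memory at most $M_u/(\alpha-\beta)+N_u$. By (10), (11) and (13),

$$\sum_u\lambda_uN_u\le\frac{2\kappa}{1-\alpha}\sum_u\lambda_uM_u.\tag{14}$$

For the rate, we have $\lambda_ut_{i+1}\le4\pi_{u,i}$ for $i<L_u$, and $\pi_{u,L_u}\ge1/2$. So (9) gives

$$\sum_{i\ge2}\rho_i+\sum_u\mathbb Ex_u\le\frac{4R}{\kappa\beta}.$$

By (3), (11) and (13), the expected rate is at most $c_RR+\rho_1$. Here $\rho_1=t_1k\sum_u\lambda_u/\kappa$, which tends to zero as $L\to\infty$.

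**Step 5: Removing the prices.** For arbitrary positive prices, round each one up to a power of 2. This costs a factor of at most 2 in (14). We have therefore shown that, for all positive prices,

$$\inf_{(R',\mathbf M')\in\mathcal R}\Big(R'+\sum_u\lambda_uM_u'\Big)\le c_RR+c_M\sum_u\lambda_uM_u.\tag{15}$$

The set $\mathcal R$ is closed, convex, nonnegative, and closed under increasing any coordinate. If $(c_RR,c_M\mathbf M)$ were outside it, a linear functional with nonnegative coefficients would separate them strictly. A small increase makes all coefficients positive and keeps the separation strict. After normalizing the coefficient of the rate to 1, this contradicts (15).

Hence $R^{\rm lay}(c_M\mathbf M)\le c_RR$, and we take the infimum over codes. The two special cases follow from $(\alpha,\beta,\kappa)=(3/5,2/5,1)$ and from $\beta=1-\alpha=\epsilon/8$, $\kappa=\epsilon^2/48$. $\square$
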